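\documentclass[12pt, oneside, reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[textwidth=6in, textheight=9in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Spinc}{\mathrm{Spin}^c}
\newcommand{\HFhat}{\widehat{\mathit{HF}}}
\DeclareMathOperator{\CW}{CW}
\DeclareMathOperator{\lk}{lk}

\begin{document}

\title{Cosmetic crossings and the Casson--Walker invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of S.-J.~Lee's theorem that knots with L-space branched double covers satisfy the cosmetic
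crossing conjecture and its generalization.  We observe that if a $3$-manifold with incompressible torus boundary has
two L-space fillings, then its Alexander polynomial has positive second derivative at $1$, and we insert this into
Walker's surgery formula.  The argument uses no correction terms and no $4$-manifolds, and null-homologous knots need no
separate treatment.  It also proves more: a non-nugatory generalized crossing change between two knots with L-space
branched double covers, for instance between two alternating knots, changes the Jones polynomial.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

X.-S.~Lin conjectured that only nugatory crossing changes preserve the type of a knot \cite[Problem~1.58]{Kir97}.
S.-J.~Lee \cite{Lee} recently established this, along with its analogue for generalized crossing changes, whenever the
branched double cover of the knot is an L-space (Theorem~\ref{thm:Lee}).  Here we give a shorter proof, which applies
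under a weaker hypothesis (Theorem~\ref{thm:A}).  It comes down to determining the sign of one term in Walker's surgery
formula for the Casson--Walker invariant (Theorem~\ref{thm:B}).

\subsection{Cosmetic crossing changes}\label{subsec:introccc}
Let $K\subset S^3$ be a knot, and let $D$ be an embedded disk through which $K$ passes exactly twice, transversely and in
opposite directions.  For an integer $q\neq0$, surgery on $\partial D$ with coefficient $1/q$ turns $K$ into a knot
$K'\subset S^3$.  This operation is a \emph{generalized crossing change}; ordinary crossing changes are the case
$q=\pm1$.  It is called \emph{nugatory} when $\partial D$ is the boundary of an embedded disk disjoint from $K$.

\begin{conjecture}[Generalized cosmetic crossing conjecture]\label{conj:ccc}
If $K'$ is isotopic to $K$, then the generalized crossing change is nugatory.
\end{conjecture}

For ordinary crossing changes, the first cases to be settled were the unknot \cite{ST}, two-bridge knots \cite{Tor} and
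fibered knots \cite{Kal}.  Lidman and Moore \cite{LM} then considered knots whose branched double cover $\Sigma(K)$ is an
\emph{L-space}, that is, a rational homology sphere $Y$ with $\HFhat(Y)\cong\Z^{|H_1(Y)|}$.  They treated those for which
$H_1(\Sigma(K))$ is a sum of cyclic groups of square-free order.  Ito \cite{Ito} and Boninger \cite{Bon} obtained further
cases, and Lee dealt with the whole class.  We write $Y\cong Y'$ when two manifolds are homeomorphic as oriented manifolds.

\begin{theorem}[{Lee \cite[Theorem~1.2]{Lee}}]\label{thm:Lee}
Let $K'$ be the result of a generalized crossing change on $K$.  If $\Sigma(K)$ is an L-space and
$\Sigma(K')\cong\Sigma(K)$, then the change is nugatory.  Thus Conjecture~\ref{conj:ccc} is true whenever $\Sigma(K)$ is
an L-space.
\end{theorem}

By \cite[Lemma~3.2 and Proposition~3.3]{OS05}, this covers all alternating and quasi-alternating knots.  Our proof uses
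the homeomorphism only to see that $\Sigma(K')$ is an L-space and to compare two numbers, the determinant
$\det K=|H_1(\Sigma(K))|$ and the Casson--Walker invariant $\CW(\Sigma(K))$.  We therefore prove the following statement,
which contains Theorem~\ref{thm:Lee}.

\begin{theorem}\label{thm:A}
Let $K'$ be the result of a generalized crossing change on $K$, and suppose that $\Sigma(K)$ and $\Sigma(K')$ are
L-spaces.  If $\det K=\det K'$ and $\CW(\Sigma(K))=\CW(\Sigma(K'))$, then the change is nugatory.
\end{theorem}

\subsection{Monotonicity of the Casson--Walker invariant}\label{subsec:intromono}
As in \cite{LM} and \cite{Lee}, the Montesinos trick converts the problem into one about Dehn fillings, and the
equivariant Dehn lemma carries the answer back to $S^3$.  The simplification lies in the step between these two, which is
the following theorem.

\begin{theorem}\label{thm:B}
Let $M$ be the exterior of a knot in a rational homology sphere, let $\lambda$ be its rational longitude, and let $\mu$ be
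a slope with $\mu\cdot\lambda=1$.  Suppose that two distinct slopes on $\partial M$ have L-space fillings.  Then either
$\lambda$ bounds a disk in $M$, or $\CW(M(\mu+j\lambda))$ is a strictly increasing function of $j\in\Z$.
\end{theorem}

In \cite{Lee} the corresponding step has two stages.  First $\lambda$ is shown to be null-homologous, by a new inequality
for sums of correction terms.  That inequality is proved by computing the homology and intersection form of a $2$-handle
cobordism and matching the spin$^c$ structures on its ends.  Then Gainullin's surgery characterization of the unknot
\cite[Theorem~8.2]{Gai} supplies the disk.

We need neither stage.  If $o$ is the order of $\lambda$ in $H_1(M)$ and $\Delta_M$ is the Alexander polynomial, then by
Walker's formula \cite{Wal} the increment of $\CW(M(\mu+j\lambda))$ is a positive multiple of
\[
\Delta_M''(1)+\frac{o^2-1}{12}.
\]
J.~Rasmussen and S.~D.~Rasmussen \cite{RR} showed that the coefficients of $\Delta_M$ have nonnegative partial sums when
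$M$ has two L-space fillings, and summation by parts turns this into $\Delta_M''(1)\ge0$.  So the two terms cannot cancel,
whatever the value of $o$.  The facts that we quote from \cite{RR} describe the shape of $\Delta_M$ and say nothing about
homeomorphisms between fillings.  They come from the mapping cone formula and the detection of the genus by knot Floer
homology, tools which also underlie Gainullin's theorem.

This line of argument has several precedents.  Boyer and Lines \cite{BL} used $\Delta''(1)\neq0$ to exclude cosmetic
surgeries on knots in integral homology spheres.  For nontrivial L-space knots in $S^3$, the inequality $\Delta''(1)>0$ is
a well-known consequence of \cite{OSlens}, and the Casson--Walker invariant has been combined with Heegaard Floer homology
in the study of cosmetic surgeries on null-homologous knots, for instance in \cite{Wu,NW}.  Ito \cite{Ito} applied the
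Casson--Walker invariant to cosmetic crossings, obtaining congruences which apply when $\Sigma(K)$ is a surgery on a knot
in $S^3$.  What we add is the observation that \cite{RR} controls the sign in Walker's formula for every $o$, and that this
alone settles the problem.

\subsection{Further applications}\label{subsec:introfurther}
Because the two equalities in Theorem~\ref{thm:A} are numerical, they can be checked with the Jones polynomial.

\begin{corollary}\label{cor:jones}
If two knots with L-space branched double covers are related by a generalized crossing change that is not nugatory, then
their Jones polynomials are different.
\end{corollary}

Following \cite{Lee}, we call a knot in a rational homology sphere \emph{isotropic} if its self-linking number in $\Q/\Z$
is zero.  Theorem~\ref{thm:B} gives a single proof of the next statement, which is due to Gainullin \cite{Gai} for
null-homologous knots and to Lee \cite[Theorem~1.5(a)]{Lee} for the others.

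\begin{corollary}\label{cor:complement}
If a nontrivial surgery on an isotropic knot $\kappa$ in an L-space $Y$ yields a manifold $Y'\cong Y$, then $\kappa$ bounds
an embedded disk.
\end{corollary}

In Lee's results on band surgeries in the L-space case and on knot complements in elliptic manifolds, correction terms and
Gainullin's theorem enter only through this statement.  We do not revisit the other parts of those proofs.

Section~\ref{sec:background} states the results that we quote and sets up the Montesinos trick.
Theorem~\ref{thm:B} is proved in Section~\ref{sec:monotone}, and Theorem~\ref{thm:A} and the corollaries in
Section~\ref{sec:applications}.  Lee's inequality for correction terms holds beyond L-spaces, and so is not superseded by
Theorem~\ref{thm:B}.  Appendix~\ref{app:d}, on which nothing else depends, gives a shortened proof of it.

\section{Background}\label{sec:background}

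All manifolds are compact and oriented, and homology is integral unless other coefficients are shown.  The letter $M$
always denotes the exterior of a knot in a rational homology sphere.  We regard a slope $\eta$ as a primitive class in
$H_1(\partial M)$, defined up to sign, and write $M(\eta)$ for the Dehn filling.  The intersection form on $\partial M$ is
signed so that the usual meridian and longitude of a knot in $S^3$ satisfy $\mu\cdot\lambda=1$.

\subsection{Rational longitudes and Walker's formula}\label{subsec:walker}
Exactly one slope $\lambda$, the \emph{rational longitude}, has finite order in $H_1(M)$; we call this order $o$.  The group
$H_1(M(\lambda))$ is infinite, and there is a constant $c_M>0$ with
\begin{equation}\label{eq:order}
|H_1(M(\eta))|=c_M\,|\eta\cdot\lambda|
\end{equation}
for all other slopes $\eta$ \cite[Lemma~3.2]{Wat}.  If a knot has meridian $\mu$, a framing $\rho$, and rational longitude
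$a\mu+b\rho$, then its self-linking number is $\pm a/b$ modulo $1$.  So it is isotropic exactly when
$\mu\cdot\lambda=\pm1$.

The Alexander polynomial of $M$ is the order of the first homology of its infinite cyclic cover.  We multiply it by a
rational number and a power of $t^{1/2}$ to obtain
\[
\Delta_M(t)=\sum_{i\in\frac12\Z}a_it^i,\qquad a_{-i}=a_i,\qquad \Delta_M(1)=1 .
\]
The Casson--Walker invariant $\CW(Y)\in\Q$ is an invariant of the oriented homeomorphism type of a rational homology sphere
$Y$.  We use Walker's normalization, in which it is twice Casson's invariant on integral homology spheres.

\begin{theorem}[{Walker \cite[Chapter~4]{Wal}}]\label{thm:walker}
If $\mu\cdot\lambda=1$, then for every integer $j$,
\begin{equation}\label{eq:walker}
\CW(M(\mu+j\lambda))=\CW(M(\mu))+\frac{j}{o^2}\Bigl(\Delta_M''(1)+\frac{o^2-1}{12}\Bigr).
\end{equation}
\end{theorem}

Walker's formula covers every slope $p\mu+q\lambda$ with $p>0$: on the right one replaces $j$ by $q/p$ and subtracts the
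Dedekind sum $s(q,p)$.  We have stated the case $p=1$, where the Dedekind sum is zero.

\subsection{Manifolds with two L-space fillings}\label{subsec:RR}
The following is all that we need from Heegaard Floer homology.

\begin{theorem}[Rasmussen--Rasmussen \cite{RR}]\label{thm:RR}
Suppose that two distinct slopes on $\partial M$ have L-space fillings.
\begin{enumerate}[label=(\alph*)]
\item The expansion of $\Delta_M(t)/(1-t)$ in increasing powers of $t$ has nonnegative coefficients.  That is,
$\sum_{i\le x}a_i\ge0$ for every real number $x$.
\item If $\partial M$ is incompressible, then $\Delta_M$ is not constant.
\end{enumerate}
\end{theorem}

In the language of \cite{RR}, the hypothesis says that $M$ is Floer simple \cite[Proposition~1.3]{RR}.  By
\cite[Proposition~1.4]{RR}, each coefficient of the Turaev torsion of such a manifold is $0$ or $1$.  The projection
$H_1(M)\to H_1(M)/\mathrm{Tors}=\langle t\rangle$ sends the Turaev torsion to the Milnor torsion
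$\overline\Delta(t)/(1-t)$, where $\overline\Delta$ is the Alexander polynomial before our normalization
\cite[Section~1.1]{Tur}; this is~(a).  Part~(b) is contained in \cite[Corollary~2.3]{RR}, according to which
$\deg\overline\Delta-1$ is the Thurston norm of a generator of $H_2(M,\partial M)$, so that $\deg\overline\Delta\ge1$.
Neither part requires $M$ to be irreducible.

\subsection{The Montesinos trick and the equivariant Dehn lemma}\label{subsec:montesinos}
Let $K$ and $D$ be as in Section~\ref{subsec:introccc}.  Thicken $D=D\times\{0\}$ to a ball $B=D\times[-1,1]$ that meets
$K$ in two vertical arcs, and let $K_k$ be the result of putting $k\in\Z$ half-twists into these arcs.  Thus $K_0=K$, and
$1/q$-surgery on $\partial D$ produces $K_{2m}$ with $m=\pm q$.  The vertical arcs are oppositely oriented, so outside $B$
the knot connects the two upper endpoints to each other, and likewise the two lower ones.  It follows that every $K_k$ is a
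knot.

Let $M$ be the double cover of $S^3\setminus\operatorname{int}B$ branched along the part of $K$ that it contains, and let
$\tau$ be the covering involution.  In $\Sigma(K)$ the disk $D$ lifts to an annulus, and $B$ lifts to a solid torus with
exterior $M$; let $\mu$ be the meridian of this solid torus.  The circle $\partial D$ lifts to two disjoint curves $C$ and
$\tau(C)$ on $\partial M$.  They are longitudes of the solid torus, so their slope $\ell$ satisfies $\mu\cdot\ell=\pm1$.
A half-twist lifts to a Dehn twist along $\ell$.  Hence, for one of the two orientations of $\ell$,
\begin{equation}\label{eq:montesinos}
\Sigma(K_k)\cong M(\mu+k\ell)\qquad\text{for all }k\in\Z .
\end{equation}
This is the Montesinos trick; see also \cite[Section~2]{Rog}.  To return from $M$ to $S^3$ we use the following case of the
equivariant Dehn lemma.

\begin{theorem}[Meeks--Yau \cite{MY}; see also Edmonds \cite{Edm}]\label{thm:dehn}
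Let $\tau$ be a smooth orientation-preserving involution of a $3$-manifold $N$, and let $C\subset\partial N$ be a simple
closed curve that is null-homotopic in $N$ and disjoint from $\tau(C)$.  Then $C$ bounds a properly embedded disk
$E\subset N$ that is disjoint from $\tau(E)$.
\end{theorem}

\section{Monotonicity of the Casson--Walker invariant}\label{sec:monotone}

\subsection{Proof of Theorem~\ref{thm:B}}\label{subsec:proofmono}
Assume that $\lambda$ does not bound a disk in $M$.  The boundary of a compressing disk for $\partial M$ would be
null-homologous in $M$, and so would have slope $\lambda$.  Hence $\partial M$ is incompressible.  For $x>0$ put
\[
F(x)=\sum_{i\le-x}a_i .
\]
By Theorem~\ref{thm:RR}(a), $F\ge0$.  By Theorem~\ref{thm:RR}(b), the lowest exponent $-g$ of $\Delta_M$ is negative, and
$F(x)=a_{-g}\neq0$ for $g-\frac12<x\le g$.  Using $a_{-i}=a_i$, we find
\[
\Delta_M''(1)=\sum_i i(i-1)\,a_i=2\sum_{i<0}i^2a_i=4\sum_{i<0}a_i\int_0^{-i}x\,dx=4\int_0^\infty xF(x)\,dx>0 .
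\]
Since $o\ge1$, the coefficient of $j$ in~\eqref{eq:walker} is positive.\qed

\subsection{An example}\label{subsec:example}
We compare~\eqref{eq:walker} with a computation of Lee.

\begin{example}\label{ex:pretzel}
Let $M$ be the mapping torus of the rotation of order three of a pair of pants.  Its fillings $M(\mu+j\lambda)$ are the
branched double covers of the pretzel knots $P(3,-3,n)$ of \cite[Example~3.6]{Lee}.  Here $o=3$ and
$\Delta_M=(t+1+t^{-1})/3$, so the increment in~\eqref{eq:walker} is $\frac19(\frac23+\frac23)=\frac4{27}$.  Indeed, two
consecutive fillings are $L(3,1)\#{-L(3,1)}$ and $\pm L(9,2)$, whose Casson--Walker invariants are $0$ and
$\pm s(2,9)=\pm\frac4{27}$.  For an L-space $Y$ the correction terms add up to $-|H_1(Y)|\CW(Y)$ \cite{Rus}, so this agrees
with the increment $\frac43$ that Lee found for their sum.
\end{example}

\section{Applications}\label{sec:applications}

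\subsection{Cosmetic crossing changes}\label{subsec:ccc}
The first paragraph of the proof below is the determinant argument of \cite[Lemma~2.7]{Lee}.  The use of the equivariant
Dehn lemma in the last paragraph follows \cite{Tor,LM,Rog}.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
In the notation of Section~\ref{subsec:montesinos}, $K'=K_{2m}$ with $m\neq0$.  Let $\lambda$ be the rational longitude of
$M$, and consider the affine function $f(k)=(\mu+k\ell)\cdot\lambda$.  It has no integer zero, because each $K_k$ is a knot
and so each of the manifolds~\eqref{eq:montesinos} has finite first homology.  By~\eqref{eq:order}, the equality
$\det K'=\det K$ means that $f(2m)=\pm f(0)$.  As $f(2m)+f(0)=2f(m)\neq0$, we have $f(2m)=f(0)$.  Therefore
$\ell\cdot\lambda=0$, that is, $\ell=\pm\lambda$.

We can now orient $\lambda$ so that $\mu\cdot\lambda=1$.  The fillings $M(\mu)\cong\Sigma(K)$ and
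$M(\mu\pm2m\lambda)\cong\Sigma(K')$ are L-spaces, they belong to distinct slopes, and their Casson--Walker invariants are
equal.  By Theorem~\ref{thm:B}, $\lambda$ bounds a disk in $M$.

The lift $C$ of $\partial D$ has slope $\ell=\pm\lambda$, so it is null-homotopic in $M$.  By Theorem~\ref{thm:dehn} it
bounds an embedded disk $E$ with $E\cap\tau(E)=\emptyset$.  Then $E$ contains no fixed point of $\tau$, and the covering map
is injective on $E$.  The image of $E$ is thus an embedded disk in $S^3\setminus K$ with boundary $\partial D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Lee}]
If $\Sigma(K')\cong\Sigma(K)$ and $\Sigma(K)$ is an L-space, then all the hypotheses of Theorem~\ref{thm:A} hold.  If $K'$
is isotopic to $K$, with or without regard to the orientations of the knots, then $\Sigma(K')\cong\Sigma(K)$.
\end{proof}

\subsection{The Jones polynomial}\label{subsec:jones}
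Let $V_K$ be the Jones polynomial and $\sigma(K)$ the signature of a knot $K$.  We use the classical identity
$V_K(-1)=(-1)^{\sigma(K)/2}\det K$ and the formula of Mullins \cite[Theorem~5.1]{Mul},
\begin{equation}\label{eq:mullins}
\CW(\Sigma(K))=\frac{\sigma(K)}4-\frac{V_K'(-1)}{6\,V_K(-1)} .
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:jones}]
Call the two knots $K$ and $K'$, and suppose that $V_K=V_{K'}$.  Evaluating at $-1$ gives $\det K=\det K'$ and
$\sigma(K)\equiv\sigma(K')\pmod4$.  Since $\lk(K,\partial D)=0$, some Seifert surface for $K$ misses $\partial D$.  Surgery
on $\partial D$ with coefficient $1/q$ adds to its Seifert form the form
$(x,y)\mapsto-q\lk(x,\partial D)\lk(y,\partial D)$, which has rank at most one.  Hence $|\sigma(K)-\sigma(K')|\le2$, and the
signatures are equal.  Now~\eqref{eq:mullins} gives $\CW(\Sigma(K))=\CW(\Sigma(K'))$, so the change is nugatory by
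Theorem~\ref{thm:A}.
\end{proof}

\subsection{Knots determined by their complements}\label{subsec:complement}
The application to surgeries in L-spaces is more direct still.

\begin{proof}[Proof of Corollary~\ref{cor:complement}]
Let $M$ be the exterior of $\kappa$ and $\mu$ its meridian.  Since $\kappa$ is isotropic, we may assume that
$\mu\cdot\lambda=1$.  By~\eqref{eq:order}, the surgery slope is $\mu+n\lambda$ for some $n\neq0$.  The two fillings are
L-spaces with equal Casson--Walker invariants, so $\lambda$ bounds a disk in $M$ by Theorem~\ref{thm:B}.  As $\lambda$ is a
framing of $\kappa$, this disk extends to an embedded disk with boundary $\kappa$.
\end{proof}

\appendix

\section{A short proof of the inequality for correction terms}\label{app:d}

Let $S(Y)$ denote the sum of the correction terms $d(Y,\mathfrak t)$ over all spin$^c$ structures on a rational homology
sphere $Y$.

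\begin{theorem}[{Lee \cite[Theorem~1.6]{Lee}}]\label{thm:d}
Let $\kappa$ be an isotropic knot of order $o$ in a rational homology sphere $Y$, with exterior $M$, meridian $\mu$ and
rational longitude $\lambda$, where $\mu\cdot\lambda=1$.  Put $Z_j=M(\mu+j\lambda)$.  Then
\[
S(Z_{j-1})-S(Z_j)\ \ge\ |H_1(Y)|\,\frac{o^2-1}{6\,o^2}\qquad\text{for all }j\in\Z .
\]
\end{theorem}

The strategy below is Lee's: one sums an inequality of Ozsv\'ath and Szab\'o over spin$^c$ structures that match up the two
ends of a cobordism.  We shorten it by working with the rational class of the core of the handle, which makes surgery
presentations and parity considerations unnecessary.  The inequality in question says that if $W$ is a negative definite
cobordism between rational homology spheres, from $Y$ to $Y'$, consisting of one $2$-handle, then
\begin{equation}\label{eq:OS}
d(Y',\mathfrak s|_{Y'})-d(Y,\mathfrak s|_Y)\ \ge\ \frac{c_1(\mathfrak s)^2+1}4\qquad\text{for all }\mathfrak s\in\Spinc(W)
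\end{equation}
\cite[Proposition~9.4 and the proof of Theorem~9.6]{OS03}.

\begin{proof}
The core of the filling $Z_j$ is isotopic to $\lambda$.  The torsion of $H_1(M)$ injects into $H_1(Z_j)$, because
$\mu+j\lambda$ has infinite order.  So all these cores have the same order $o$, that of $\lambda$ in $H_1(M)$.  Also
$|H_1(Z_j)|=|H_1(Y)|$ by~\eqref{eq:order}.  We may therefore take $j=0$.

Let $W$ be the trace of the surgery from $Y$ to $Y'=Z_{-1}$, and let $e\in H_2(W;\Q)\cong H_2(W,Y;\Q)$ be the class of the
core of the handle.  Its square is the rational linking number of $\kappa$ with the framing curve $\lambda-\mu$, so
$e\cdot e=-1$.  Let $\theta,\theta'\in H^2(W)$ be the Lefschetz duals of the cocore and the core.  Then
$\langle\theta,e\rangle=\pm1$, since these disks meet once, and $\langle\theta',e\rangle=e\cdot e=-1$.  Seen from either
end, $W$ is a single $2$-handle.  So the restrictions from $H^2(W)$ to $H^2(Y)$ and to $H^2(Y')$ are onto, with kernels
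$\Z\theta$ and $\Z\theta'$.

Put $u(\mathfrak s)=\frac12\langle c_1(\mathfrak s),e\rangle$, so that $c_1(\mathfrak s)^2=-4u(\mathfrak s)^2$ and
$u(\mathfrak s+x)=u(\mathfrak s)+\langle x,e\rangle$ for $x\in H^2(W)$.  By the previous paragraph, each spin$^c$ structure
on either end has exactly one extension with $-\frac12\le u<\frac12$.  Summing~\eqref{eq:OS} over these extensions gives
\[
S(Y')-S(Y)\ \ge\ \sum\Bigl(\frac14-u(\mathfrak s)^2\Bigr).
\]
The exact sequence of $(W,Y)$ shows that $H_2(W)$ is generated by $oe$.  Hence evaluation on $e$ induces a surjection
$H^2(Y)\to\frac1o\Z/\Z$.  The values of $u$ in the sum are thus equidistributed over $o$ points of $[-\frac12,\frac12)$
spaced $1/o$ apart.  Their variance is $(o^2-1)/(12o^2)$, and their mean has absolute value at most $1/(2o)$.  The average
of the $|H_1(Y)|$ summands is therefore at least
\[
\frac14-\frac{o^2-1}{12\,o^2}-\frac1{4o^2}=\frac{o^2-1}{6\,o^2}.\qedhere
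\]
\end{proof}

In particular $Z_n\cong Z_0$ with $n\neq0$ forces $o=1$, with no L-space hypothesis.  By~\eqref{eq:order} and the first
paragraph of the proof of Theorem~\ref{thm:A}, this recovers \cite[Theorems~1.5(a) and~1.7]{Lee}.  Combined with
\cite[Theorem~8.2]{Gai} in place of Theorem~\ref{thm:B}, it also recovers Lee's remark that Theorem~\ref{thm:Lee} remains
true when L-spaces are defined with coefficients in a field.

\end{document}
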